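\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\cd}{{\rm cd}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\LL}{{\rm L}}
\newcommand{\UU}{{\rm U}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{On the length and chain difference of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The length and the depth of a finite group $G$ are the largest and the smallest
number of steps in an unrefinable chain of subgroups from $G$ to $1$. Burness,
Liebeck and Shalev, using a theorem of Heath-Brown, showed that infinitely many
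non-abelian simple groups have length at most $9$. We reduce this bound to $7$.
To do so, we prove that any admissible triple of linear forms infinitely often
takes values such that the first is prime and the other two have at most four
prime factors each.

We also find the best constant in the bound of Burness, Liebeck and Shalev on the
length of $G$ modulo its soluble radical. This length is at most $6$ times the
chain difference of $G$ (their constant was $10$), and we classify the groups
with trivial radical for which equality holds.
\end{abstract}

\subjclass[2020]{Primary 20E15, 20E32; Secondary 11N36}
\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a finite group and consider the chains
\[
G=G_0>G_1>\cdots>G_t=1
\]
in which every term after the first is maximal in its predecessor. The largest
possible $t$ is the \emph{length} $l(G)$, and the smallest is the \emph{depth}
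$\lambda(G)$. They are compared by means of the \emph{chain difference}
$\cd(G)=l(G)-\lambda(G)$ and, for $G\ne1$, the \emph{chain ratio}
${\rm cr}(G)=l(G)/\lambda(G)$. We write $\Omega(n)$ for the number of prime
factors of $n$, counted with multiplicity, and $R(G)$ for the soluble radical of
$G$.

Iwasawa \cite{I} showed that the groups with $\cd(G)=0$ are the supersoluble
ones, and Brewster, Ward and Zimmermann \cite{BWZ} found the simple groups with
$\cd(G)=1$. Burness, Liebeck and Shalev made a systematic study of these
invariants in \cite{BLS1,BLS}. Among the main results of \cite{BLS} are two
numerical bounds that were not shown to be sharp. The first concerns the length
of an infinite family of simple groups, and the second bounds $l(G/R(G))$ in
terms of $\cd(G)$. In this paper we improve the first and make the second
optimal.

\subsection{Main results on length}

Every non-abelian simple group has length at least $4$. Let $N$ be the least
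integer such that infinitely many of them have length at most $N$. The existence
of $N$ is due to Alladi, Solomon and Turull \cite{AST}, whose work gives
$N\leqs20$. Gamburd and Pak \cite{GP} stated the bound $N\leqs13$. The best bound
we know of in the literature is $N\leqs9$, which is \cite[Theorem 7]{BLS}. It
rests on Heath-Brown's theorem \cite[Theorem 8]{BLS} that
$\Omega((p^2-1)/24)\leqs7$ for infinitely many primes $p\equiv5\pmod{72}$.

\begin{theorem}\label{t:len}
Infinitely many non-abelian finite simple groups have length at most $7$. More
precisely, for large $x$ there are $\gg x/(\log x)^3$ primes $p\leqs x$ with
$p\equiv53\pmod{120}$ and
\[
\max\{\Omega(p-1),\Omega(p+1)\}\leqs6 .
\]
For each of them, $\LL_2(p)$ has length at most $7$, depth $3$ and chain
difference at most $4$.
\end{theorem}

We deduce this from a general result on linear forms. A triple of integer forms
$L_i(n)=a_in+b_i$ is \emph{admissible} if each $a_i$ is positive,
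$a_ib_j\ne a_jb_i$ for $i\ne j$, and no prime divides the product of the three
forms for every $n$.

\begin{theorem}\label{t:sieve}
Let $L_0,L_1,L_2$ be an admissible triple. Then for large $x$ there are
$\gg x/(\log x)^3$ positive integers $n\leqs x$ such that
\[
L_0(n)\mbox{ is prime},\qquad \Omega(L_1(n))\leqs4,\qquad \Omega(L_2(n))\leqs4 .
\]
\end{theorem}

The closest earlier results concern primes $p$ with $\Omega(p+2)\leqs a$ and
$\Omega(p+6)\leqs b$. Heath-Brown and Li \cite{HL} found infinitely many such
primes for $(a,b)=(2,76)$. This was improved by Cai \cite{Cai}, and then by Zhu
\cite{Zhu} to $(2,11)$. Li and Liu \cite{LiLiu} obtained $(3,6)$; see also
\cite{RLi}. Even if it were transferred to the triple $p$, $(p+1)/12$, $(p-1)/2$,
the pair $(3,6)$ would only give $N\leqs8$.

The proof of Theorem \ref{t:sieve} combines the two-dimensional
Diamond--Halberstam--Richert sieve \cite{DH} with Chen's switching principle
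\cite{Chen}. The device of prescribing the factorisation of one form of a triple
while sieving the other two was used by Maynard \cite{May}, in his proof that
$\Omega(L_0L_1L_2)\leqs7$ infinitely often (there no form is required to be
prime). We apply it to each of the three forms in turn. No sieve weights are
needed, and the only numerical input that we quote is the sifting limit in
dimension two.

\begin{remark}\label{r:len}
We add some comments on Theorem \ref{t:len}.
\begin{itemize}
\item[(a)] The prime triples conjecture implies that $N=4$, and we do not reach
this value. By \cite[Theorem 5]{BLS}, $N=4$ would force $p$, $(p\mp1)/4$ and
$(p\pm1)/6$ to be simultaneously prime infinitely often. By the same theorem,
$N\leqs6$ would already give $\Omega((p^2-1)/24)\leqs6$ infinitely often, which
appears to be open. Our gain is in the two numbers $\Omega(p\pm1)$ separately,
and not in their sum.
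\item[(b)] Jones \cite{Jones} deduced from Heath-Brown's theorem that
$\LL_2(p)$ has at most $454$ conjugacy classes of proper nontrivial subgroups for
infinitely many $p$. For $p\equiv53\pmod{120}$, his formula for this number reads
$2\tau(\frac{p+1}{2})+\frac72\tau(\frac{p-1}{2})-4$, where $\tau$ is the divisor
function. So Theorem \ref{t:len} replaces $454$ by $172$.
\end{itemize}
\end{remark}

\subsection{Main results on chain differences and ratios}

By \cite[Theorem 12]{BLS}, we have $l(G/R(G))\leqs10\,\cd(G)$ for every finite
group $G$. To state the sharp form of this inequality, let $\mathcal{E}$ consist
of $S_6$ and the groups
\begin{equation}\label{e:E}
\PGL_2(p),\qquad p\mbox{ prime},\quad p\equiv\pm1\!\!\pmod 8,\quad
\Omega(p-1),\,\Omega(p+1)\in\{3,4\}.
\end{equation}
The smallest primes occurring here are $17$, $41$, $89$, $103$ and $137$.

\begin{theorem}\label{t:cd}
Every finite group $G$ satisfies
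\[
l(G/R(G))\leqs6\,\cd(G).
\]
If $G\ne1$ and $R(G)=1$, then equality holds if and only if $G$ is a direct
product of pairwise non-isomorphic members of $\mathcal{E}$, at most one of which
has order divisible by $5$.
\end{theorem}

For instance, $S_6\times\PGL_2(17)\times\PGL_2(103)$ has length $18$ and depth
$15$. The following consequence is immediate; the bound in \cite{BLS} was $10/9$.

\begin{corol}\label{c:cr}
If $G$ is a nontrivial finite group with $R(G)=1$, then ${\rm cr}(G)\geqs6/5$,
and this bound is attained.
\end{corol}

Theorem \ref{t:cd} depends on the classification of finite simple groups, whereas
Theorems \ref{t:len} and \ref{t:sieve} do not.

Section \ref{s:prel} collects the results that we quote. Theorems \ref{t:len} and
\ref{t:sieve} are proved in Section \ref{s:len}, and Theorem \ref{t:cd} in
Section \ref{s:cd}.

\section{Preliminaries}\label{s:prel}

\subsection{Groups}

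For the first lemma, see \cite[Lemmas 2.1--2.3]{BLS}. Part (iii) restates
Kohler's theorem \cite{K} that the depth of a soluble group is its chief length,
and part (iv) is Iwasawa's theorem \cite{I}.

\begin{lem}\label{l:basic}
Let $G$ be a finite group.
\begin{itemize}
\item[{\rm(i)}] If $A\trianglelefteq G$, then $l(G)=l(A)+l(G/A)$.
\item[{\rm(ii)}] If $A\trianglelefteq B\leqs G$, then
$\cd(G)\geqs\cd(A)+\cd(B/A)$.
\item[{\rm(iii)}] If $G$ is soluble, then $\cd(G)=\sum_V(\Omega(|V|)-1)$, where
$V$ runs over the factors of a chief series.
\item[{\rm(iv)}] $\cd(G)=0$ if and only if $G$ is supersoluble.
\end{itemize}
\end{lem}

If $M$ is a maximal subgroup of $H$, we call $e(H,M)=l(H)-l(M)-1\geqs0$ its
\emph{excess}. For $H\ne1$ we have $\lambda(H)=1+\min_M\lambda(M)$, and so
\begin{equation}\label{e:excess}
\cd(H)=\max_M\,\{e(H,M)+\cd(M)\}.
\end{equation}

\begin{thm}\label{t:simple}
Let $T$ be a non-abelian finite simple group.
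\begin{itemize}
\item[{\rm(i)}] $\lambda(T)\geqs3$ and $\cd(T)\geqs1$. If $\cd(T)=1$, then $T$ is
$A_6$ or $\LL_2(p)$ with $p$ prime.
\item[{\rm(ii)}] $l(T)\leqs5\,\cd(T)$, with equality if and only if $l(T)=5$ and
$\lambda(T)=4$. This happens precisely when $T=\LL_2(q)$, where either
$q\in\{9,19,29\}$, or $q$ is a prime with $\max\{\Omega(q\pm1)\}=4$,
$\min\{\Omega(q\pm1)\}\geqs3$ and $q\not\equiv\pm3,\pm13\pmod{40}$.
\item[{\rm(iii)}] If $T=\LL_2(p)$ with $p>29$ prime, then
$l(T)=1+\max\{\Omega(p\pm1)\}$. If also $p\equiv\pm3,\pm13\pmod{40}$, then
$\lambda(T)=3$.
\end{itemize}
\end{thm}

\begin{proof}
For (i), see \cite[Lemma 2.3]{BLS}, Lemma \ref{l:basic}(iv) and
\cite[Theorem 3.3]{BWZ}. Part (ii) is \cite[Corollary 11 and Remark 2]{BLS}. Part
(iii) is contained in \cite[Lemma 2.5]{BLS} and \cite[Theorem 1]{BLS1}.
\end{proof}

\subsection{Sieves}

In our sieve arguments, $r$ denotes a prime and $\nu(d)$ is the number of
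distinct primes dividing $d$. An integer is \emph{$z$-rough} if it has no prime
factor less than $z$.

Let $\mathcal{A}$ be a finite sequence of integers and $\mathcal{P}$ a set of
primes. Suppose that for each squarefree $d$ composed of primes in $\mathcal{P}$,
the number of terms divisible by $d$ is $g(d)X+\Delta_d$. Here $g$ is
multiplicative, $0\leqs g(r)<1$, and for some constant $K$ we have
\begin{equation}\label{e:dim}
\prod_{\substack{v\leqs r<w\\ r\in\mathcal{P}}}(1-g(r))^{-1}\leqs
\Big(\frac{\log w}{\log v}\Big)^2\Big(1+\frac{K}{\log v}\Big)
\qquad(2\leqs v<w).
\end{equation}
Let $P(z)$ be the product of the primes $r<z$ in $\mathcal{P}$, put
$V(z)=\prod_{r\mid P(z)}(1-g(r))$, and let $S(\mathcal{A},z)$ be the number of
terms coprime to $P(z)$. The next result is the two-dimensional case of
\cite[Theorems 6.1 and 9.1]{DH}; for the value of $\beta_2$, see
\cite[Chapter 17]{DH}.

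\begin{thm}[Diamond--Halberstam--Richert]\label{t:dhr}
Let $2\leqs z\leqs D$ and $s=\log D/\log z$. Then, as $D\to\infty$,
\[
XV(z)(f_2(s)-o(1))-\mathcal{R}\leqs S(\mathcal{A},z)\leqs
XV(z)(F_2(s)+o(1))+\mathcal{R},
\]
where $\mathcal{R}=2\sum_{d<D,\ d\mid P(z)}4^{\nu(d)}|\Delta_d|$. The functions
$f_2$ and $F_2$ are continuous, $F_2$ decreases to $1$, and
\[
f_2(s)=0\quad(0<s\leqs\beta_2),\qquad
(s^2f_2(s))'=2sF_2(s-1)\quad(s>\beta_2),
\]
where $\beta_2=4.266\ldots$.
\end{thm}

For a set $E$ of positive integers, let $E(y)$ be the number of its elements up
to $y$, and let $E(y;q,a)$ be the number of these congruent to $a$ modulo $q$.
Put
\[
\Delta(E;y,q)=\max_{(a,q)=1}\Big|E(y;q,a)-\frac{E(y)}{\varphi(q)}\Big|.
\]

\begin{thm}\label{t:bv}
Let $y^{1/11}\leqs z\leqs y^{1/9}$, and let $E$ be either the set of primes or
the set of $z$-rough integers $m$ with $\Omega(m)\geqs5$. For each $A>0$ there is
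a $B>0$ such that
\[
\sum_q\Delta(E;y,q)\ll_A y(\log y)^{-A},
\]
where the sum is over the $q\leqs y^{1/2}(\log y)^{-B}$ whose prime factors are
all less than $z$.
\end{thm}

For the primes, this follows from the Bombieri--Vinogradov theorem. In the second
case, the elements of $E$ up to $y$ are coprime to $q$ and are products of at
most $11$ primes, each at least $z$. The result is then the standard extension of
the Bombieri--Vinogradov theorem to such products, due to Motohashi \cite{Mot};
it is used in the same way in \cite[Section 4]{May}.

Finally, we need the density of these sets. For fixed $u>1$ and $k\geqs1$, the
number of $y^{1/u}$-rough integers $m\leqs y$ with $\Omega(m)\geqs k$ is
\begin{equation}\label{e:count}
(C_k(u)+o(1))\frac{y}{\log y}.
\end{equation}
Here $C_1(u)=1+C_2(u)$ for $u\geqs1$, so that $C_1(u)/u$ is Buchstab's function,
and
\begin{equation}\label{e:rec}
C_{k+1}(u)=0\quad(u\leqs k+1),\qquad
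C_{k+1}(u)=\int_k^{u-1}\frac{C_k(s)}{s}\,ds\quad(u\geqs k+1).
\end{equation}
For $k=1$, \eqref{e:count} is Buchstab's theorem \cite[Theorem 7.11]{MV}. The
general case follows by the usual induction: remove from $m$ its least prime
factor $r=y^{1/(s+1)}$, and sum over $r$ using the prime number theorem.

\section{Length}\label{s:len}

\subsection{Two inequalities}

The proof of Theorem \ref{t:sieve} comes down to showing that
$f_2(5)>2C_5(10)F_2(5)$. We verify this in two lemmas.

\begin{lem}\label{l:ratio}
We have $f_2(5)>0.27\,F_2(5)$.
\end{lem}

\begin{proof}
Since $f_2(\beta_2)=0$ and $F_2$ is decreasing,
\[
25f_2(5)=\int_{\beta_2}^5 2sF_2(s-1)\,ds\geqs(25-\beta_2^2)F_2(5).
\]
The claim follows because $\beta_2^2<4.27^2<18.25$.
\end{proof}

\begin{lem}\label{l:C5}
We have $C_5(10)<0.131$.
\end{lem}

\begin{proof}
First we show that $C_1(u)\leqs4u/7$ for $u\geqs2$. On $[2,3]$ we have
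$C_2(u)=\log(u-1)$, and the tangent to the logarithm at $7/4$ gives
\[
C_1(u)=1+\log(u-1)\leqs\log\tfrac74+\tfrac47(u-1)<\tfrac47u,
\]
as $\log\frac74<0.56$. The bound passes from each unit interval to the next,
since $C_1'(u)=C_1(u-1)/(u-1)$.

It follows that $C_2'(u)\leqs4/7$ for $u\geqs3$. Write $u=3+h$. Using
$C_2(3)=\log2<7/10$ and the concavity of $C_2$ on $[2,3]$, we get
\[
C_2(u)\leqs\frac7{10}+\frac h2\quad(-1\leqs h\leqs0),\qquad
C_2(u)\leqs\frac7{10}+\frac{4h}7\quad(h\geqs0).
\]
Now $u(2u-1)/21=(15+11h+2h^2)/21$ exceeds these two linear functions by
\[
\frac{20h^2+5h+3}{210}\qquad\mbox{and}\qquad\frac{20h^2-10h+3}{210},
\]
respectively, and both quadratics have negative discriminant. Thus
$C_2(u)\leqs u(2u-1)/21$ for all $u\geqs2$. Applying \eqref{e:rec} twice gives
\[
C_3(u)\leqs\frac{u(u-3)}{21}\quad(u\geqs3),\qquad
C_4(u)\leqs\frac{(u-4)^2}{42}\quad(u\geqs4).
\]
Since $\log\frac94<0.811$, a third application yields
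\[
C_5(10)\leqs\frac1{42}\int_4^9\frac{(s-4)^2}{s}\,ds
=\frac{16\log\frac94-\frac{15}2}{42}<\frac{5.5}{42}<0.131. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:sieve}}

We start with a standard normalisation (compare \cite[Section 3]{May}). Let $W$
be the product of the primes dividing
\[
6a_0a_1a_2\prod_{i<j}(a_ib_j-a_jb_i).
\]
By admissibility, there is an $n_0\geqs0$ such that each $L_i(n_0)$ is positive
and coprime to $W$. It suffices to prove the theorem for the forms
$L_i(Wn+n_0)$. So we may assume that:
\begin{itemize}
\item[(a)] each $a_i$ has the same prime divisors as $W$, and each $b_i$ is
positive and coprime to $W$;
\item[(b)] for each prime $r\nmid W$, the three forms have distinct roots modulo
$r$.
\end{itemize}
Implied constants may depend on the forms.

Let $x$ be large and set $z=x^{1/10}$. Let $E_0$ be the set of primes, and let
$E_1=E_2$ be the set of $z$-rough integers with at least five prime factors,
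counted with multiplicity. For $\{i,j,k\}=\{0,1,2\}$, consider the sequence
\[
\mathcal{A}_i=\big(L_j(n)L_k(n)\,:\,1\leqs n\leqs x,\ L_i(n)\in E_i\big).
\]
We sieve by the set $\mathcal{P}$ of primes not dividing $W$. By (a), the
quantity $S_i=S(\mathcal{A}_i,z)$ counts the $n\leqs x$ for which
$L_i(n)\in E_i$ and the other two forms are $z$-rough.

Suppose $n$ is counted by $S_0$ and $L_0(n)\geqs z$. Then all three values are
$z$-rough. So if $\Omega(L_i(n))\geqs5$ for some $i\in\{1,2\}$, then $n$ is also
counted by $S_i$. Hence the number of $n\leqs x$ with the required properties is
at least
\begin{equation}\label{e:switch}
S_0-S_1-S_2-z.
\end{equation}

Next we check that the three sequences have the same sieve density $g$. Let $d$
divide $P(z)$. By (b), the condition $d\mid L_j(n)L_k(n)$ holds on exactly
$2^{\nu(d)}$ classes of $n$ modulo $d$. By (a) and (b), $L_i$ maps each of these
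classes bijectively onto a reduced class modulo $a_id$. Put
\[
g(d)=\frac{2^{\nu(d)}}{\varphi(d)},\qquad y_i=a_ix+b_i,\qquad
X_i=\frac{E_i(y_i)}{\varphi(a_i)}.
\]
Then the number of terms of $\mathcal{A}_i$ divisible by $d$ is
$g(d)X_i+\Delta_{i,d}$, where
\[
|\Delta_{i,d}|\ll2^{\nu(d)}\big(\Delta(E_i;y_i,a_id)+1\big).
\]
Each $r\in\mathcal{P}$ is at least $5$ and has $g(r)=2/(r-1)$. So Mertens'
theorem gives \eqref{e:dim}, and also $V(z)\asymp(\log x)^{-2}$.

By (a), we have $a_i/\varphi(a_i)=W/\varphi(W)$ for each $i$. Moreover
$\log y_i/\log z\to10$, and $C_5$ is continuous. So the prime number theorem and
\eqref{e:count} give
\[
X_0\sim X,\qquad X_1\sim X_2\sim C_5(10)X,\qquad\mbox{where }
X=\frac{W}{\varphi(W)}\cdot\frac{x}{\log x}.
\]

To bound the remainders, take $A=72$ in Theorem \ref{t:bv} and set
$D=x^{1/2}(\log x)^{-B-1}$. For $d<D$ we trivially have
$\Delta(E_i;y_i,a_id)\ll x/\varphi(d)$. Summing over the divisors $d<D$ of $P(z)$
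and using the Cauchy--Schwarz inequality, we get
\begin{align*}
\sum_d4^{\nu(d)}|\Delta_{i,d}|
&\ll\Big(x\sum_d\frac{64^{\nu(d)}}{\varphi(d)}\Big)^{1/2}
\Big(\sum_d\big(\Delta(E_i;y_i,a_id)+1\big)\Big)^{1/2}\\
&\ll\big(x(\log x)^{64}\big)^{1/2}\big(x(\log x)^{-72}\big)^{1/2}
=x(\log x)^{-4}.
\end{align*}
This is $o(XV(z))$, since $XV(z)\asymp x(\log x)^{-3}$.

As $\log D/\log z\to5$, Theorem \ref{t:dhr} now gives
\[
S_0\geqs(f_2(5)-o(1))XV(z),\qquad
S_1,\,S_2\leqs(C_5(10)F_2(5)+o(1))XV(z).
\]
By Lemmas \ref{l:ratio} and \ref{l:C5}, the quantity \eqref{e:switch} is
therefore at least
\[
(0.27-0.262-o(1))\,F_2(5)\,XV(z)\gg\frac{x}{(\log x)^3},
\]
and Theorem \ref{t:sieve} is proved. \qed

\subsection{Proof of Theorem \ref{t:len}}

Take
\[
L_0(n)=120n+53,\qquad L_1(n)=30n+13,\qquad L_2(n)=20n+9.
\]
No two of these forms are proportional. Their product takes the coprime values
$53\cdot13\cdot9$ and $173\cdot43\cdot29$ at $n=0$ and $n=1$, so the triple is
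admissible. If $p=L_0(n)$, then
\[
p-1=4L_1(n),\qquad p+1=6L_2(n).
\]
So Theorem \ref{t:sieve} provides $\gg x/(\log x)^3$ primes $p\leqs x$ with
$p\equiv53\pmod{120}$ and $\Omega(p\pm1)\leqs6$. These primes are congruent to
$13$ modulo $40$, so Theorem \ref{t:simple}(iii) gives $l(\LL_2(p))\leqs7$ and
$\lambda(\LL_2(p))=3$. \qed

\section{Chain differences and ratios}\label{s:cd}

As in \cite{BLS}, our starting point is the inequality $l(T)\leqs5\,\cd(T)$ for
simple groups. The constant $10$ in \cite{BLS} comes from bounding the length of
an outer automorphism group by the length of the socle. We bound it by the chain
difference instead.

\subsection{Groups with a unique minimal normal subgroup}

\begin{lem}\label{l:power}
If $T$ is a non-abelian finite simple group and $k\geqs1$, then
\[
\cd(T^k)\geqs\cd(T)+(k-1)(l(T)-1)\geqs\cd(T)+3(k-1).
\]
\end{lem}

\begin{proof}
The diagonal subgroup of $T^2$ is maximal. So for $k\geqs2$ the group $T^k$ has a
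maximal subgroup isomorphic to $T^{k-1}$, and thus
$\lambda(T^k)\leqs\lambda(T)+k-1$. Now use $l(T^k)=k\,l(T)$ and $l(T)\geqs4$.
\end{proof}

\begin{lem}\label{l:out}
If $T\not\cong A_6$ is a non-abelian finite simple group, then
$l(\Out(T))\leqs\cd(T)$.
\end{lem}

\begin{proof}
The group $\Out(T)$ is soluble, so its length is $t=\Omega(|\Out(T)|)$. If
$\cd(T)=1$, then $T=\LL_2(p)$ by Theorem \ref{t:simple}(i), and $t=1$. So the
lemma holds when $t\leqs2$, and we may assume $t\geqs3$.

Then $T$ is of Lie type over $\mathbb{F}_q$, where $q=p^f$ with $p$ prime. We have
$|\Out(T)|=dfg$, where $d$ is the order of the group of outer diagonal
automorphisms and $g\in\{1,2,3,6\}$ (see \cite[Section 5.1]{KL}; for twisted
groups, $g$ includes the factor $2$ or $3$ coming from the field extension). Put
$m=\Omega(dg)$, so that $t=m+\Omega(f)$. If $m\geqs2$, then $T$ is one of
\begin{equation}\label{e:list}
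\LL_n^{\pm}(q)\ (n\geqs3),\qquad {\rm P}\Omega_{2n}^{\pm}(q)\ (n\geqs4),\qquad
E_6^{\pm}(q).
\end{equation}
A Borel subgroup of $\LL_2(q)$ or ${}^2B_2(q)$ has a chief factor of order $q$.
So by Lemma \ref{l:basic}(ii) and (iii), both of these groups have chain
difference at least $f-1$.

First suppose $m\leqs1$. Then $\Omega(f)\geqs2$, so $f\geqs4$. Either
$T={}^2B_2(q)$ or $T$ has a section $\LL_2(q)$, and so
$\cd(T)\geqs f-1\geqs1+\log_2f\geqs t$.

Next suppose $m=2$, so that $f\geqs2$. Each group in \eqref{e:list} has a section
$\LL_3(q)$ or $\UU_3(q)$. In a parabolic subgroup of this section we find a
section $\mathbb{F}_{q^2}{:}C$, where $C$ has index at most $3$ in
$\mathbb{F}_{q^2}^{\times}$ and acts by multiplication. Since $|C|>q-1$, the
group $C$ lies in no proper subfield, so $\mathbb{F}_{q^2}$ is a chief factor of
$\mathbb{F}_{q^2}{:}C$. Hence $\cd(T)\geqs2f-1\geqs2+\Omega(f)=t$.

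Finally, suppose $m\geqs3$. Then $q\geqs3$ and there are two possibilities.
\begin{itemize}
\item[(a)] $T=\LL_n^{\pm}(q)$ with $d=(n,q\mp1)$ composite. Here $n\geqs4$; we put
$k=\lfloor n/2\rfloor$ and note that $m\leqs1+\Omega(n)\leqs1+k$.
\item[(b)] $T={\rm P}\Omega_{2n}^{\pm}(q)$ with $d=4$. This excludes
${\rm P}\Omega_8^-(q)$, so $T$ has a section ${\rm P}\Omega_8^+(q)$. Here
$m\leqs4$, and we put $k=4$.
\end{itemize}
In both cases $m\leqs3(k-1)$. Also $T$ has a section $\LL_2(q)^k$, arising from
${\rm SL}_2(q)^k$ in (a) and from $\Omega_4^+(q)^2$ in (b). If $q\geqs4$, then
Lemma \ref{l:power} gives
\[
\cd(T)\geqs(f-1)+3(k-1)\geqs\Omega(f)+m=t.
\]
Now let $q=3$, so $t=m$. In (b) we have $\LL_2(3)\cong A_4$ and
$\cd(T)\geqs\cd(A_4^4)=4\geqs t$. In (a) we must have $T=\UU_n(3)$ and $t=3$. The
section $\UU_3(3)$ has length $7$ by \cite[Theorem 5]{BLS}, and it has a maximal
subgroup $\LL_2(7)$ of depth $3$. So $\cd(T)\geqs3$.
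\end{proof}

\begin{prop}\label{p:mono}
Suppose the finite group $G$ has a unique minimal normal subgroup $T^k$, where
$T$ is non-abelian and simple. Then $l(G)\leqs6\,\cd(G)$, with equality if and
only if $G\in\mathcal{E}$. Each member of $\mathcal{E}$ has length $6$ and chain
difference $1$.
\end{prop}

\begin{proof}
First let $k\geqs2$. By Lemma \ref{l:out}, together with $l(\Out(A_6))=2$, we
have $l(\Out(T))\leqs\cd(T)+1\leqs l(T)-2$. So $l(\Aut(T))\leqs2(l(T)-1)$. Also
$l(S_k)\leqs3k/2\leqs k(l(T)-1)/2$ by \cite[Theorem 1]{CST}. As $G$ embeds in
$\Aut(T)\wr S_k$, Lemma \ref{l:power} gives
\[
l(G)\leqs\tfrac52k\,(l(T)-1)\leqs5(k-1)(l(T)-1)<5\,\cd(T^k)\leqs5\,\cd(G).
\]

Next let $k=1$ and $T=A_6$. Here $l(A_6)=5$. As recorded in
\cite[Section 3.5]{BLS}, the groups $A_6$, $\PGL_2(9)$ and ${\rm M}_{10}$ have
depth $4$, while $S_6$ has depth $5$. So $(l(G),\cd(G))$ is $(5,1)$ for $A_6$, is
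$(6,1)$ for $S_6$, and is $(6,2)$ for $\PGL_2(9)$ and ${\rm M}_{10}$. The
remaining group $\Aut(A_6)$ has length $7$ and contains ${\rm M}_{10}$, so its
chain difference is at least $2$.

Finally, let $k=1$ and $T\not\cong A_6$. By Theorem \ref{t:simple}(ii) and Lemma
\ref{l:out},
\[
l(G)\leqs l(T)+l(\Out(T))\leqs5\,\cd(T)+\cd(T)\leqs6\,\cd(G).
\]
Suppose equality holds throughout. Then $T=\LL_2(p)$ for one of the primes listed
in Theorem \ref{t:simple}(ii), and $G=\PGL_2(p)$ has length $6$ and depth $5$. If
$p\equiv\pm3\pmod8$, then $G$ has a maximal subgroup $S_4$, so
$\lambda(G)\leqs4$, a contradiction. Hence $p$ is as in \eqref{e:E}.

Conversely, let $p$ be as in \eqref{e:E}. Then $p>7$ and one of $p\pm1$ is a
proper multiple of $8$, so $\max\{\Omega(p\pm1)\}=4$. Thus $\LL_2(p)$ has length
$5$ and depth $4$. The other maximal subgroups of $\PGL_2(p)$ are the
supersoluble groups $p{:}(p-1)$ and $D_{2(p\pm1)}$, each of depth at least $4$.
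So $\PGL_2(p)$ has length $6$ and depth $5$.
\end{proof}

\subsection{Direct products}

To treat the case of equality, we need an upper bound on the chain difference of
a direct product.

\begin{lem}\label{l:prod}
Let $A$ and $B$ be finite groups with no common non-abelian simple section. If
$\cd(A)\leqs1$, then $\cd(A\times B)\leqs\cd(B)+1$.
\end{lem}

\begin{proof}
For $H\leqs A\times B$, let $H_A$ and $H_B$ be the two projections of $H$. Note
that $H$ acts on $H\cap A$ through $H_A$. Put $\epsilon(H)=0$ if every chief
factor of $H$ within $H\cap A$ has prime order, and $\epsilon(H)=1$ otherwise.
Intersecting a normal series with a subgroup shows that
$\epsilon(M)\leqs\epsilon(H)$ for $M\leqs H$. We prove by induction on $|H|$ that
\begin{equation}\label{e:claim}
\cd(H)\leqs\cd(H_B)+\epsilon(H).
\end{equation}
The lemma follows on taking $H=A\times B$.

Let $H\ne1$ and $K=H\cap A$. By \eqref{e:excess}, there is a maximal subgroup $M$
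of $H$, of excess $e$ say, with $\cd(H)=e+\cd(M)$. By induction,
\begin{equation}\label{e:ind}
\cd(H)\leqs e+\cd(M_B)+\epsilon(M).
\end{equation}
If $K\leqs M$, then $M_B$ is maximal in $H_B\cong H/K$ with the same excess $e$.
So $e+\cd(M_B)\leqs\cd(H_B)$, and \eqref{e:claim} follows.

We may therefore assume that $H=MK$, so $M_B=H_B$. If $e=0$, then \eqref{e:ind}
gives \eqref{e:claim}, so assume $e\geqs1$. It now suffices to show that
\[
\epsilon(H)=1,\qquad e=1,\qquad\epsilon(M)=0.
\]
A chief series of $H$ through $K$ has a factor $U/V$ with $U\leqs K$, $V\leqs M$
and $U\not\leqs M$. If $U/V$ had prime order, then $H=MU$ and $M\cap U=V$, which
would give $l(H)=l(M)+1$ and $e=0$. Hence $\epsilon(H)=1$.

Suppose $M_A\ne H_A$. Then $M$ contains $H\cap B$, so $M_A$ is maximal in $H_A$
with excess $e$. Thus $e+\cd(M_A)\leqs\cd(H_A)\leqs1$. So $e=1$ and $M_A$ is
supersoluble, whence $\epsilon(M)=0$.

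Suppose instead that $M_A=H_A$. Then $J=M\cap A$ is normal in $H_A$, and hence in
$H$. By the maximality of $M$, the quotient $K/J$ is a chief factor of $H$, and
so of $H_A$. Its length is $l(H)-l(M)=e+1$. Goursat's lemma for $M$ gives
$H_A/J\cong M_B/(M\cap B)$. This group is a section of both $A$ and $B$, so it is
soluble. By Lemma \ref{l:basic}(ii) and (iii),
\[
1\geqs\cd(H_A)\geqs\cd(H_A/J)+\cd(J)\geqs e+\cd(J).
\]
Therefore $e=1$ and $J$ is supersoluble, so $H_A$ is soluble. Applying Lemma
\ref{l:basic}(iii) to $H_A$, we see that all of its chief factors within $J$ have
prime order. Thus $\epsilon(M)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:cd}}

Since $\cd(G/R(G))\leqs\cd(G)$, we may assume that $R(G)=1$ and $G\ne1$. We use
induction on $|G|$.

Let $Q$ be a minimal normal subgroup of $G$ and put $C=C_G(Q)$. Then $Q$ is
non-abelian, $C$ is a proper normal subgroup, and $R(C)=1$. The image of $Q$ is
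the unique minimal normal subgroup of $G/C$. By induction, Proposition
\ref{p:mono} and Lemma \ref{l:basic},
\begin{equation}\label{e:final}
l(G)=l(C)+l(G/C)\leqs6\,\cd(C)+6\,\cd(G/C)\leqs6\,\cd(G).
\end{equation}
This proves the inequality.

Now assume $l(G)=6\,\cd(G)$, and let $Q_1,\ldots,Q_s$ be the minimal normal
subgroups of $G$. Equality holds in \eqref{e:final} for each choice $Q=Q_i$, so
$G_i=G/C_G(Q_i)$ belongs to $\mathcal{E}$. The socle of $G$ has trivial
centraliser, so $G$ embeds in $G_1\times\cdots\times G_s$, and the image contains
the socle of this product. In particular, $G$ has exactly $s$ non-abelian
composition factors, and $C_G(Q_1)$ has $s-1$. By induction, $C_G(Q_1)$ is a
direct product of $s-1$ members of $\mathcal{E}$. Hence
\[
l(G)=6s=l(G_1\times\cdots\times G_s),
\]
which forces $G\cong G_1\times\cdots\times G_s$ and $\cd(G)=s$.

Suppose that two factors $G_i$ and $G_j$ are isomorphic, or that both have order
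divisible by $5$. Then they contain a common non-abelian simple subgroup $T$,
namely the socle or $A_5$. Lemma \ref{l:power} gives
$\cd(G_i\times G_j)\geqs\cd(T^2)\geqs4$, so $\cd(G)\geqs s+2$ by Lemma
\ref{l:basic}(ii). This contradiction shows that $G$ has the stated form.

Conversely, let $G=G_1\times\cdots\times G_s$, where the $G_i$ are pairwise
non-isomorphic members of $\mathcal{E}$ and at most one has order divisible by
$5$. The non-abelian simple sections of $G_i$ are its socle and, when $5$ divides
$|G_i|$, the group $A_5$. So no two factors have such a section in common. A
simple section of a direct product is a section of one of the factors, so
repeated use of Lemma \ref{l:prod} gives $\cd(G)\leqs s$. Since $l(G)=6s$, we
conclude from \eqref{e:final} that $l(G)=6\,\cd(G)$. \qed

\end{document}
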